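\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Prob}[The]{Problem}
\newtheorem{Def}[The]{Definition}
\newtheorem{Not}[The]{Notation}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Parallel Torsion and the Fr\"olicher Spectral Sequence}
\end{center}
\begin{center}
Claude\\
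Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Popovici asked for a condition on a Hermitian metric, weaker than the K\"ahler one, that forces the Fr\"olicher spectral sequence of a compact complex manifold to degenerate at the second page. His candidate, the SKT condition, is now known to fail. We prove that degeneration at $E_2$ holds whenever the torsion of the Chern connection is parallel. This covers all K\"ahler manifolds, all Chern-flat manifolds and, in particular, all complex parallelisable manifolds. When the Lie algebra defined by the torsion is solvable, the harmonic forms also split according to type. The proof combines an adiabatic limit along the nilpotent radical of this Lie algebra with a twisted K\"ahler identity. The hypothesis cannot be relaxed to holomorphic torsion: we construct manifolds with holomorphic torsion whose spectral sequence degenerates arbitrarily late. We also answer a question of Popovici on the kernel of the torsion operator.}

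\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$. Its Fr\"olicher spectral sequence $(E_r^{p,\,q},d_r)$ starts from the Dolbeault cohomology and abuts to the De Rham cohomology. A K\"ahler metric makes it degenerate at $E_1$. The papers [Pop16] and [Pop19] ask how much of this survives when the metric has torsion.

\begin{Prob}\label{Prob:main} Find a condition on a Hermitian metric $\omega$, weaker than $d\omega=0$, that forces degeneration at $E_2$.
\end{Prob}

The candidate put forward in [Pop16] was the SKT condition $\partial\db\omega=0$. Latorre, Ugarte and Villacampa [LUV22] disproved this conjecture with Pittie's complex structure on $SO(9)$. Kasuya and Stelzig [KS23] then found SKT nilmanifolds on which degeneration occurs arbitrarily late. Balanced metrics fail in the same way ([BR14], [ST21]).

Popovici did prove two criteria, but neither is local. The first one [Pop16] compares the torsion of an SKT metric with a spectral gap. The second one [Pop19, Theorem 1.2] is the inclusion
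\begin{equation}\label{eqn:kernel}\ker\Delta''\subset\ker\,[\tau,\,\tau^\star]\qquad\mbox{in degrees } 1,\dots,n,\end{equation}
where $\tau=[\Lambda_\omega,\,\partial\omega\wedge\cdot]$. No non-K\"ahler example of (\ref{eqn:kernel}) was known in [Pop19]. On the positive side, Vaisman manifolds have $E_1=E_\infty$ [Tsu94], and a complex parallelisable manifold $\Gamma\backslash G$ has $E_2=E_\infty$ when $G$ is nilpotent [Sak76], solvable [Kas15] or semisimple [KS22].

Let $\nabla$ be the Chern connection of $\omega$ and let $T$ be its torsion. The metric is K\"ahler exactly when $T=0$. Our main result solves Problem \ref{Prob:main} by a differential equation on $T$.

\begin{The}\label{The:main} Let $(X,\,\omega)$ be a compact Hermitian manifold with {\bf parallel torsion}, i.e. such that $\nabla T=0$. Then the Fr\"olicher spectral sequence of $X$ degenerates at $E_2$.
\end{The}

To our knowledge, this is the first local condition that holds for every K\"ahler metric, is compatible with $E_1\neq E_2$ and forces $E_2=E_\infty$. It involves no assumption on the curvature, the size of the torsion or the symmetries of $X$.

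Here is an example that is neither K\"ahler nor flat. Let $S$ be a K3 surface of Picard number $20$. The periods of its holomorphic $2$-form $\Omega$ form a lattice in $\C$, so there is a principal elliptic bundle over $S$ with a holomorphic connection form $\theta$ such that $d\theta=\Omega$ (cf. [GP04]). If $\omega_S$ is a Ricci-flat K\"ahler metric, then $\Omega$ is parallel, and hence so is the torsion of $\omega_S+i\theta\wedge\bar\theta$. The form $\theta$ shows that $E_1\neq E_2$. The Bochner formula provides many more examples.

\begin{Cor}\label{Cor:flat} The Fr\"olicher spectral sequence of a compact complex manifold $X$ degenerates at $E_2$ in each of the following cases:

$(i)$\, $X$ has a Hermitian metric with holomorphic torsion and vanishing Chern-Ricci form;

$(ii)$\, $X$ has a Hermitian metric whose Chern connection is flat, with arbitrary holonomy;

$(iii)$\, $X$ is complex parallelisable.
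\end{Cor}

Thus $(iii)$ removes every hypothesis on $G$ from the results quoted above.

When $T$ is parallel, the bracket $[x,\,y]:=-T(x,\,y)$ turns each fibre of $T^{1,\,0}X$ into a complex Lie algebra $\g$, the {\it torsion algebra}. It is abelian precisely in the K\"ahler case. If it is solvable, the Hodge decomposition persists at the level of harmonic forms.

\begin{The}\label{The:Hodge} Let $(X,\,\omega)$ be a compact Hermitian manifold with parallel torsion and solvable torsion algebra. Then $\ker\Delta=\ker\Delta'\cap\ker\Delta''$. The space $\Hc^{p,\,q}_\Delta$ of $\Delta$-harmonic $(p,\,q)$-forms is isomorphic to $E_2^{p,\,q}$, and
$$H^k_{DR}(X,\,\C)\simeq\bigoplus_{p+q=k}\Hc^{p,\,q}_\Delta$$
is a pure Hodge structure whose Hodge filtration is the Fr\"olicher filtration.
\end{The}

For solvable complex parallelisable manifolds, purity is due to Kasuya and Stelzig [KS22]. They also show that it can fail in the semisimple case.

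There are two obvious ways of modifying the hypothesis of Theorem \ref{The:main}, and both fail. One is to replace the Chern connection by the Bismut connection. This is ruled out by the Bismut-flat example $SO(9)$ of [LUV22]. The other is to keep only the $(0,\,1)$-part of the equation $\nabla T=0$, that is, to ask that $T$ be holomorphic. The resulting metrics are the {\it K\"ahler-like} metrics of Yang and Zheng [YZ18].

\begin{The}\label{The:sharp} For every $r\geq 1$, there is a compact Hermitian manifold of dimension $4r-1$ with {\bf holomorphic torsion} on which $d_r\neq 0$.
\end{The}

In the Appendix, we show that (\ref{eqn:kernel}) does have non-K\"ahler examples: there is a Chern-flat threefold with $h^{1,\,1}=0$ on which every Hermitian metric satisfies it.

\vspace{1ex}

The proof of Theorem \ref{The:main} restores the K\"ahler identity $[\partial,\,\db^\star]=0$ as far as is needed. For parallel torsion, this commutator consists of derivatives in the directions of $[\g,\,\g]$. In $\S.$\ref{section:algebra} we show that these directions are flat. They are of two kinds, since $[\g,\,\g]$ is the sum of the nilpotent radical and of a Levi subalgebra.

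In $\S.$\ref{section:adiabatic} we collapse the nilpotent radical in an adiabatic limit and deduce that the harmonic forms are constant along it. Its orbits are not assumed to be closed, and no information on the fundamental group is used. The rescaling is the one familiar from almost flat manifolds (cf. [Lot02]), and the compactness argument is in the spirit of [Pop19].

In $\S.$\ref{section:degeneration} we deal with the Levi subalgebra. We conjugate $d$ by a filtered automorphism, similar to Kalkman's isomorphism in equivariant cohomology [Kal93]. This replaces the remaining derivatives by the unitary action of a compact real form.

Theorem \ref{The:Hodge} and Corollary \ref{Cor:flat} are proved in $\S.$\ref{section:consequences}, and Theorem \ref{The:sharp} in $\S.$\ref{section:sharp}.

\begin{Not}{\rm The Laplacians of $d,\partial,\db$ are $\Delta,\Delta',\Delta''$. Formal adjoints carry a $\star$, and $[A,\,B]$ is the graded commutator of operators. The letters $x,y,z,u,w$ denote vectors of type $(1,\,0)$ whenever they are arguments of a tensor. The curvature $R$ of $\nabla$ is of type $(1,\,1)$, and the torsion satisfies $T(x,\,\bar y)=0$ and $T(x,\,y)\in T^{1,\,0}X$. A morphism of bounded double complexes that is an isomorphism in $\db$-cohomology is an isomorphism on all the pages $E_r$, $r\geq 1$.}
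\end{Not}

\section{The torsion algebra}\label{section:algebra}

The first Bianchi identity [KN63, III.5], applied to the triple $(x,\bar y,z)$, reads
\begin{equation}\label{eqn:Bianchi}R(x,\,\bar y)z-R(z,\,\bar y)x=(\nabla_{\bar y}T)(z,\,x).\end{equation}
From now until the end of $\S.$\ref{section:degeneration}, we assume that $\nabla T=0$. Then $R(x,\,\bar y)z$ is symmetric in $x$ and $z$. The same Bianchi identity, applied to three vectors of type $(1,\,0)$, is the Jacobi identity for $[x,\,y]=-T(x,\,y)$. Parallel transport preserves this bracket.

\subsection{Flatness of the derived algebra}

The next lemma is related to the structure results of [NZ23], where the curvature is also assumed to be parallel. See [CZ26] and [LR26] for recent work on parallel torsion and on torsion algebras. We give a complete proof of what we need.

\begin{Lem}\label{Lem:flat} $(i)$\, $R(x,\,\bar y)=0$ whenever $x$ or $y$ lies in the derived algebra of its fibre.

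$(ii)$\, $\tr\ad x=0$ for every $x$.
\end{Lem}

\noindent{\it Proof.} $(i)$\, On the universal cover, split $T^{1,\,0}$ orthogonally into parallel subbundles
$$T^{1,\,0}=W\oplus V_1\oplus\dots\oplus V_m,$$
where the holonomy is trivial on $W$, and irreducible and non-trivial on each $V_j$.

The symmetry $R(y,\,\bar z)u=R(u,\,\bar z)y$ has two consequences. If $y\in W$, then $R(y,\,\bar z)=0$. If $y\in V_j$, then $R(y,\,\bar z)$ takes values in $V_j$, so it kills the other summands. Since $R(y,\,\bar z)^\star=R(z,\,\bar y)$, the same statements hold for $z$. Hence $R=\sum R_j$, where $R_j$ is a section of $V_j^\star\otimes\overline{V}_j^\star\otimes\operatorname{End}V_j$.

By the Ambrose--Singer theorem, $R_j\not\equiv 0$ and the complexified holonomy algebra is a direct sum $\oplus\mathfrak{h}_j$ with $\mathfrak{h}_j\subset\operatorname{End}V_j$. In particular, the $V_j$ are pairwise non-isomorphic, so the deck group permutes them. The function $|R_j|^2$ is therefore invariant under a subgroup of finite index and attains a positive maximum.

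It suffices to prove that $T$ takes values in $W$. As $T$ is equivariant under $\oplus\mathfrak{h}_j$, Schur's lemma gives
$$T(W,\,W)\subset W,\qquad T(V_i,\,V_j)=0\quad(i\neq j),\qquad T(V_j,\,V_j)\subset V_j\oplus W,$$
as well as $T(w,\,y)=\lambda_j(w)\,y$ for $w\in W$ and $y\in V_j$, with $\lambda_j$ a parallel linear form on $W$.

Apply the second Bianchi identity to $(w,y,\bar z)$. The bundle $W$ is parallel and lies in the kernel of $R$, so the identity reduces to
$$(\nabla_wR)(y,\,\bar z)=-R(T(w,\,y),\,\bar z).$$
Thus $\nabla_wR_j=-\lambda_j(w)R_j$ and, by conjugation, $\nabla_{\bar w}R_j=-\overline{\lambda_j(w)}R_j$. It follows that
$$w(|R_j|^2)=-2\lambda_j(w)\,|R_j|^2.$$
At a maximum of $|R_j|^2$ this gives $\lambda_j=0$. Being parallel, $\lambda_j$ vanishes everywhere.

Since $[W,\,V_j]=0$, the $V_j$-component of the bracket on $V_j$ satisfies the Jacobi identity. The algebra $\mathfrak{h}_j$ acts irreducibly on $V_j$ by derivations of this bracket, and derivations preserve the radical and the derived algebra. So $V_j$ is abelian or semisimple. Suppose that it is semisimple, with Killing form $\kappa$. The trilinear form $\kappa(R(x,\,\bar z)y,\,u)$ on $V_j$ is symmetric in $(x,y)$ and skew-symmetric in $(y,u)$, hence zero. This gives $R_j\equiv 0$, a contradiction. So $V_j$ is abelian, and $T$ takes values in $W$.

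$(ii)$\, The $(1,\,0)$-form $\eta(x):=\tr T(x,\,\cdot)$ is parallel. Let $Y$ be its metric dual, the parallel $(1,\,0)$-vector field with $\eta(Y)=|\eta|^2$. Its divergence is $\tr\nabla Y+\eta(Y)=|\eta|^2$. Stokes' theorem gives $\eta=0$. \hfill $\Box$

\subsection{Differential forms on the holonomy bundle}

Fix a point of $X$ and let $\g$ be the fibre of $T^{1,\,0}X$ at that point. Let $K$ be the closure of the holonomy group. It is a compact group of unitary automorphisms of the Lie algebra $\g$. The connection reduces to a compact principal $K$-bundle $P\to X$, whose points are isometric Lie algebra isomorphisms $p$ from $\g$ onto the fibres of $T^{1,\,0}X$.

For $\xi\in\g\oplus\bar\g$, let $B_\xi$ be the complex vector field on $P$ whose value at $p$ is the horizontal lift of $p(\xi)$. The horizontal and vertical parts of $[B_\xi,\,B_\zeta]$ are given by $-T(\xi,\,\zeta)$ and $-R(\xi,\,\zeta)$, respectively [KN63, III.5]. By Lemma \ref{Lem:flat}$(i)$, for $x,y\in\g$ we get
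\begin{equation}\label{eqn:brackets}\begin{array}{l}[B_x,\,B_y]=B_{[x,\,y]},\qquad [B_x,\,B_{\bar y}]\ \mbox{ is vertical},\\[1ex] [B_x,\,B_{\bar y}]=0\quad\mbox{if } x\mbox{ or } y\mbox{ lies in } [\g,\,\g].\end{array}\end{equation}
Give $P$ the measure defined by the volume form of $\omega$ and the Haar measure of $K$. The divergence of $B_x$ is $-\tr\ad x$, which vanishes by Lemma \ref{Lem:flat}$(ii)$. Hence $B_x^\star=-B_{\bar x}$.

Set
$$\widehat\A:=C^\infty(P,\,\C)\otimes\Lambda^\bullet\g^\star\otimes\Lambda^\bullet\bar\g^\star,\qquad \A:=\widehat\A^K.$$
Then $\A$ is the bigraded algebra of smooth forms on $X$. By equivariance, {\it a vertical vector field acts on $\A$ as an operator of order zero}.

Let $(e_a)$ be a basis of $\g$ with dual basis $(\e^a)$. We also write $\e^a$ for exterior multiplication by $\e^a$, and we put $B_a:=B_{e_a}$ and $B_{\bar a}:=B_{\bar e_a}$. Let $\delta$ be the Chevalley--Eilenberg differential of $\g$, acting on the factor $\Lambda^\bullet\g^\star$. Then
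\begin{equation}\label{eqn:operators}\partial=\sum_a\e^aB_a+\delta,\qquad \db=\sum_a\bar\e^aB_{\bar a}+\bar\delta.\end{equation}
These formulae define $K$-equivariant operators on all of $\widehat\A$. By (\ref{eqn:brackets}), $\db$ is the Chevalley--Eilenberg differential of a $\bar\g$-module, so $\db^2=0$ on $\widehat\A$.

Every $K$-invariant Hermitian inner product on $\g$ defines a parallel Hermitian metric on $X$, whose volume form is a constant multiple of that of $\omega$. For any such metric,
\begin{equation}\label{eqn:adjoint}\db^\star=-\sum_a(\bar\e^a)^\star B_a+\bar\delta^\star.\end{equation}
The operators $\db$ and $\db^\star$ do not involve the factor $\Lambda^\bullet\g^\star$, apart from the usual sign. Therefore
\begin{equation}\label{eqn:anticommute}\e^a\mbox{ and }\delta\mbox{ anticommute with }\db\mbox{ and }\db^\star\mbox{ on }\widehat\A.\end{equation}

\section{Adiabatic limit along the nilpotent radical}\label{section:adiabatic}

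Let $\rad$ be the solvable radical of $\g$ and let $\n:=[\g,\,\rad]$ be its nilpotent radical. This is a nilpotent $K$-invariant ideal contained in $[\g,\,\g]$.

\subsection{Splitting the double complex}

\begin{Def} Let $\Pi$ be the orthogonal projection of $L^2(P)$ onto the closed subspace of the functions $f$ such that $B_xf=B_{\bar x}f=0$, in the sense of distributions, for all $x\in\n$.
\end{Def}

\begin{Lem}\label{Lem:splitting} The projection $\Pi$ preserves $C^\infty(P,\,\C)$ and commutes with $K$ and with all the $B_\xi$.
\end{Lem}

\noindent{\it Proof.} For $y\in\g$ and $x\in\n$, (\ref{eqn:brackets}) gives $[B_y+B_{\bar y},\,B_x]=B_{[y,\,x]}$, and $[y,\,x]\in\n$. Hence the flow of the real vector field $B_y+B_{\bar y}$ preserves the finite-dimensional space of vector fields $\{B_x+B_{\bar x'}\mid x,x'\in\n\}$. So does $K$. These transformations act unitarily on $L^2(P)$ and preserve the image of $\Pi$, so they commute with $\Pi$.

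Their generators span the tangent bundle of $P$. If $f$ is smooth and $Y_1,\dots,Y_k$ are such generators, then $Y_1\cdots Y_k\Pi f=\Pi Y_1\cdots Y_kf$ lies in $L^2(P)$. Thus $\Pi f$ is smooth, and $\Pi$ commutes with the $B_\xi$. \hfill $\Box$

\vspace{2ex}

We get a splitting
$$\A=\A_0\oplus\A_1,\qquad \A_0:=\Pi\A,\quad \A_1:=(1-\Pi)\A.$$
It is orthogonal for every $K$-invariant inner product on $\g$. It is preserved by every $K$-equivariant operator built from the $B_\xi$ and from constant endomorphisms of $\Lambda^\bullet\g^\star\otimes\Lambda^\bullet\bar\g^\star$. In particular, it is preserved by $\partial$, $\db$ and their adjoints.

\subsection{Rescaling the Dolbeault operator}

Define $K$-invariant ideals $\g^0:=\g$, $\g^1:=\n$ and $\g^{j+1}:=[\n,\,\g^j]$ for $j\geq 1$. They decrease to $0$ and satisfy $[\g^i,\,\g^j]\subset\g^{i+j}$. Choose an orthonormal basis $(e_a)$ in which each $e_a$ belongs to the orthogonal complement of $\g^{w_a+1}$ in $\g^{w_a}$, for some integer $w_a\geq 0$. The structure constants $c_{ab}^c$ vanish unless $w_c\geq w_a+w_b$.

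For $0<h\leq 1$, let $\Theta_h$ be the algebra automorphism that fixes the functions and the $\e^a$ and multiplies $\bar\e^a$ by $h^{-w_a}$. It commutes with $K$ and with $\Pi$. Put
$$\db_h:=\Theta_h\db\,\Theta_h^{-1},\qquad D_h:=\db_h+\db_h^\star,\qquad Z_a:=h^{-w_a}B_a,\qquad \bar Z_a:=h^{-w_a}B_{\bar a},$$
where the adjoint is taken with respect to $\omega$. The point of the rescaling is the following uniform G\aa rding inequality.

\begin{Lem}\label{Lem:Garding} There is a constant $C$, independent of $h$, such that every $u\in\A$ satisfies
$$N_h(u)^2:=\sum_a\left(||Z_au||^2+||\bar Z_au||^2\right)\leq C\left(||D_hu||^2+||u||^2\right).$$
\end{Lem}

\noindent{\it Proof.} The rescaled structure constants $h^{w_c-w_a-w_b}c_{ab}^c$ are bounded. Consequently, $[Z_a,\,Z_b]$ is a linear combination of the $Z_c$ with bounded coefficients. Moreover, $D_h$ differs from the self-adjoint operator
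$$D^0_h:=\sum_a\left(\bar\e^a\bar Z_a-(\bar\e^a)^\star Z_a\right)$$
by a uniformly bounded operator of order zero.

By (\ref{eqn:brackets}), $[\bar Z_a,\,Z_b]$ vanishes if $w_a>0$ or $w_b>0$. Otherwise it is a vertical vector field independent of $h$. In both cases,
\begin{equation}\label{eqn:vertical}||[\bar Z_a,\,Z_b]u||\leq C\,||u||,\qquad u\in\A.\end{equation}
The anticommutation relations of the $\bar\e^a$ and the $(\bar\e^b)^\star$ give
$$\begin{aligned}(D^0_h)^2={}&-\sum_aZ_a\bar Z_a-\sum_{a,b}\bar\e^a(\bar\e^b)^\star[\bar Z_a,\,Z_b]\\ &+\frac12\sum_{a,b}\left(\bar\e^a\bar\e^b[\bar Z_a,\,\bar Z_b]+(\bar\e^a)^\star(\bar\e^b)^\star[Z_a,\,Z_b]\right).\end{aligned}$$
Pairing with $u$, we find
$$\sum_a||\bar Z_au||^2\leq||D_h^0u||^2+C\,N_h(u)\,||u||+C\,||u||^2.$$
Finally, $||Z_au||^2-||\bar Z_au||^2=\langle\langle[Z_a,\,\bar Z_a]u,\,u\rangle\rangle$ is at most $C\,||u||^2$ by (\ref{eqn:vertical}). Hence
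$$N_h(u)^2\leq 2\,||D_h^0u||^2+C\,N_h(u)\,||u||+C\,||u||^2,$$
and the middle term can be absorbed into the left-hand side. \hfill $\Box$

\subsection{Passing to the limit}

\begin{Prop}\label{Prop:acyclic} The complex $(\A_1,\,\db)$ has no cohomology. In particular, for every $K$-invariant inner product on $\g$, the $\Delta''$-harmonic forms lie in $\A_0$.
\end{Prop}

\noindent{\it Proof.} Suppose that $(\A_1,\,\db)$ has non-zero cohomology. The isomorphic complex $(\A_1,\,\db_h)$ then has non-zero cohomology for every $h$. The complex $(\A,\,\db_h)$ is elliptic and $\Pi$ commutes with $D_h$. So Hodge theory provides forms $u_h\in\A_1$ with $D_hu_h=0$ and $||u_h||=1$. By Lemma \ref{Lem:Garding},
$$||B_au_h||+||B_{\bar a}u_h||\leq C\,h^{w_a}\qquad\mbox{for all } a.$$
The vertical derivatives of $u_h$ are bounded by equivariance. Thus $(u_h)$ is bounded in the Sobolev space $W^{1,\,2}$ of $P$. By Rellich's lemma, it converges in $L^2$, along a sequence $h\downarrow 0$, to some $u$ with $||u||=1$ and $\Pi u=0$.

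The $e_a$ with $w_a\geq 1$ span $\n$, and the above estimate shows that $B_au=B_{\bar a}u=0$ for these indices. This means that $\Pi u=u$, a contradiction.

The last assertion follows because $\Pi$ commutes with $\Delta''$. \hfill $\Box$

\section{Degeneration at $E_2$}\label{section:degeneration}

In this section, we prove Theorem \ref{The:main}.

\subsection{Twisting the differential}

A completely reducible group of automorphisms of a Lie algebra in characteristic zero preserves a Levi subalgebra [Mos56]. So we can write $\g=\s\oplus\rad$ with $\s$ semisimple and $K$-invariant. By Cartan's fixed point theorem, the compact group $K$ also preserves a compact real form $\mathfrak{u}$ of $\s$.

The group $U\subset\operatorname{Aut}(\g)$ generated by $\exp\ad\mathfrak{u}$ is compact and normalised by $K$, so $KU$ is compact. {\it For the rest of this section, adjoints refer to a $KU$-invariant Hermitian inner product on $\g$.} If $\g$ is solvable, we keep the one given by $\omega$.

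Choose a new basis $(e_a)$ of $\g$, not necessarily orthonormal. Its first $\ell$ vectors form a real basis of $\mathfrak{u}$ and the others form a basis of $\rad$. Greek indices run from $1$ to $\ell$. The structure constants $c_{\alpha\beta}^\gamma$ are real and, since $\rad$ is an ideal,
$$\delta\e^\gamma=-\frac12\sum_{\alpha,\beta}c_{\alpha\beta}^\gamma\,\e^\alpha\e^\beta.$$
Let $\iota_{\bar\alpha}$ be the contraction with $\bar e_\alpha$. On $\widehat\A$, define
$$\psi:=\sum_\alpha\e^\alpha\iota_{\bar\alpha},\qquad L_\alpha:=[\db,\,\iota_{\bar\alpha}]=B_{\bar\alpha}+\ad^\vee(\bar e_\alpha),$$
where $\ad^\vee$ is the coadjoint action of $\bar\g$ on the factor $\Lambda^\bullet\bar\g^\star$.

The group $K$ acts on $\mathfrak{u}$ by real matrices, so it commutes with $\psi$. Thus $\psi$ is an endomorphism of type $(1,\,-1)$ of the bundle of forms on $X$. Its exponential $\Phi:=e^\psi$ is an automorphism that preserves the filtration by the holomorphic degree.

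\begin{Lem}\label{Lem:twist} We have $\Phi\,d\,\Phi^{-1}=\widetilde\partial+\db$, where $\widetilde\partial:=\partial+\sum_\alpha\e^\alpha L_\alpha$ is of type $(1,\,0)$.
\end{Lem}

\noindent{\it Proof.} Put $\chi:=\frac12\sum c_{\alpha\beta}^\gamma\,\e^\alpha\e^\beta\iota_{\bar\gamma}$. The contractions $\iota_{\bar\alpha}$ anticommute with $\partial$ and with the $\e^a$. Together with (\ref{eqn:anticommute}), this gives
$$[\psi,\,\db]=\sum_\alpha\e^\alpha L_\alpha,\qquad [\psi,\,\partial]=-\sum_\gamma(\delta\e^\gamma)\,\iota_{\bar\gamma}=\chi,\qquad [\psi,\,\chi]=0.$$
Since the structure constants are real, $[L_\beta,\,\iota_{\bar\alpha}]=\sum_\gamma c_{\beta\alpha}^\gamma\,\iota_{\bar\gamma}$. Hence
$$[\psi,\,[\psi,\,\db]]=\sum_{\alpha,\beta}\e^\alpha\e^\beta\,[L_\beta,\,\iota_{\bar\alpha}]=-2\chi.$$
The expansion of $e^\psi d\,e^{-\psi}$ in iterated commutators therefore stops at the second order. It equals $d+\sum\e^\alpha L_\alpha+\chi-\chi$. \hfill $\Box$

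\vspace{2ex}

So $(\A,\,\widetilde\partial,\,\db)$ is a double complex, and $\Phi$ identifies its spectral sequence with the Fr\"olicher spectral sequence of $X$.

\subsection{A twisted K\"ahler identity}

\begin{Prop}\label{Prop:identity} The identity $[\widetilde\partial,\,\db^\star]=0$ holds on $\A_0$.
\end{Prop}

\noindent{\it Proof.} Write
$$\widetilde\partial=\delta+\sum_{\alpha\leq\ell}\e^\alpha M_\alpha+\sum_{a>\ell}\e^aB_a,\qquad M_\alpha:=B_\alpha+L_\alpha.$$
In view of (\ref{eqn:anticommute}), it suffices to show that $\db^\star$ commutes on $\Pi\widehat\A$ with the $M_\alpha$ and with the $B_a$ for $a>\ell$.

As $e_\alpha\in\s\subset[\g,\,\g]$, the field $B_\alpha$ commutes with $\db$ by (\ref{eqn:brackets}). So does $L_\alpha=[\db,\,\iota_{\bar\alpha}]$, because $\db^2=0$. Hence $M_\alpha$ commutes with $\db$. On the other hand,
$$M_\alpha=(B_\alpha+B_{\bar\alpha})+\ad^\vee(\bar e_\alpha)$$
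is skew-adjoint. Indeed, the first term is a real divergence-free vector field, and the second one is skew-Hermitian by the $U$-invariance of the inner product. Taking adjoints, we see that $M_\alpha$ commutes with $\db^\star$.

For $a>\ell$, formulae (\ref{eqn:brackets}) and (\ref{eqn:adjoint}) give
$$[B_a,\,\db^\star]=-\sum_b(\bar\e^b)^\star B_{[e_a,\,e_b]}.$$
Each $[e_a,\,e_b]$ lies in $[\rad,\,\g]=\n$, so the right-hand side vanishes on $\Pi\widehat\A$. \hfill $\Box$

\vspace{2ex}

\noindent{\bf Proof of Theorem \ref{The:main}.} Let $\Hc:=\ker\db\cap\ker\db^\star\subset\A$. By Proposition \ref{Prop:acyclic}, $\Hc\subset\A_0$. The operator $\widetilde\partial$ anticommutes with $\db$ on $\A$ by Lemma \ref{Lem:twist}, and with $\db^\star$ on $\A_0$ by Proposition \ref{Prop:identity}. Therefore $\widetilde\partial\Hc\subset\Hc$.

We obtain an inclusion of double complexes
$$(\Hc,\,\widetilde\partial,\,0)\hookrightarrow(\A,\,\widetilde\partial,\,\db).$$
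By Hodge theory it is an isomorphism in $\db$-cohomology, hence on every page. The second differential of the left-hand side is zero, so its spectral sequence has $d_r=0$ for all $r\geq 2$. The same then holds for the Fr\"olicher spectral sequence of $X$, and
\begin{equation}\label{eqn:E2}E_2^{p,\,q}=E_\infty^{p,\,q}\simeq H^p(\Hc^{\bullet,\,q},\,\widetilde\partial).\end{equation}
The proof is complete. \hfill $\Box$

\section{Consequences}\label{section:consequences}

\noindent{\bf Proof of Theorem \ref{The:Hodge}.} Here $\s=0$, so $\widetilde\partial=\partial$ and the metric of $\S.$\ref{section:degeneration} is $\omega$. Proposition \ref{Prop:identity} and its adjoint give
$$[\partial,\,\db^\star]=[\db,\,\partial^\star]=0,\qquad\mbox{hence}\qquad\Delta=\Delta'+\Delta''\quad\mbox{on }\A_0.$$
The bounded double complex $\A_1$ has no $\db$-cohomology, so it has no $d$-cohomology. It follows that $\ker\Delta\subset\A_0$, and thus $\ker\Delta\subset\ker\Delta'\cap\ker\Delta''$. The opposite inclusion is obvious. In particular, $\ker\Delta$ is bigraded and stable under conjugation.

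The finite-dimensional space $\Hc=\ker\Delta''$ is stable under both $\partial$ and $\partial^\star$. Therefore (\ref{eqn:E2}) becomes
$$E_2^{p,\,q}=E_\infty^{p,\,q}\simeq\Hc^{p,\,q}\cap\ker\Delta'=\Hc_\Delta^{p,\,q}.$$
The term $F^pH^k_{DR}(X,\,\C)$ of the Fr\"olicher filtration contains the classes of the forms in $\oplus_{p'\geq p}\Hc_\Delta^{p',\,k-p'}$. The two spaces have the same dimension, so they are equal. \hfill $\Box$

\vspace{2ex}

\noindent{\bf Proof of Corollary \ref{Cor:flat}.} $(i)$\, By (\ref{eqn:Bianchi}) and its conjugate, holomorphic torsion gives $R$ all the symmetries of a K\"ahler curvature tensor. So the mean curvature $\tr_\omega R$ of $T^{1,\,0}X$ is the Chern-Ricci tensor, which vanishes. The mean curvature of $\Lambda^{2,\,0}T^\star X\otimes T^{1,\,0}X$ then vanishes too. The Bochner formula for the holomorphic section $T$ of this bundle reads
$$\tr_\omega(i\partial\db|T|^2)=|\nabla T|^2.$$
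By the maximum principle, $\nabla T=0$, and Theorem \ref{The:main} applies.

$(ii)$\, If $R=0$, then $T$ is holomorphic by (\ref{eqn:Bianchi}), and we are in case $(i)$. (That $T$ is parallel in this case goes back to Boothby [Boo58].)

$(iii)$\, A metric for which a global holomorphic frame is orthonormal is Chern-flat. \hfill $\Box$

\section{Holomorphic torsion does not suffice}\label{section:sharp}

In this section, we prove Theorem \ref{The:sharp}. As in the nilmanifolds of Bigalke and Rollenske [BR14], the non-zero differential comes from a chain of monomials. Here the chain is produced by the relations in the cohomology ring of a curve.

\subsection{The manifolds}

Let $E:=\C/\Z[i]$. Let $C\subset E\times E$ be a smooth connected curve in the very ample linear system $|3(\{0\}\times E)+3(E\times\{0\})|$. Let $\alpha,\beta$ be the restrictions to $C$ of $dz_1,dz_2$. The class of $C$ is a multiple of that of $i(dz_1\wedge d\bar z_1+dz_2\wedge d\bar z_2)$. So in $H^\bullet(C,\,\C)$ we have
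\begin{equation}\label{eqn:curve}\alpha\bar\alpha=\beta\bar\beta=:v\neq 0,\qquad\alpha\bar\beta=\beta\bar\alpha=\alpha\beta=0.\end{equation}
Complete $\alpha,\beta$ to a basis of $H^{1,\,0}(C)$ by classes $\gamma_s$ orthogonal to both. Then
$$1,\ \alpha,\ \beta,\ \bar\alpha,\ \bar\beta,\ \gamma_s,\ \bar\gamma_s,\ v$$
is a basis of $H^\bullet(C,\,\C)$. Multiplication by any one of $\alpha,\beta,\bar\alpha,\bar\beta$ sends $1$ to that class, sends its conjugate to $\pm v$ and kills the other basis elements.

Let $M:=C^{2r}$, with the factors numbered from $0$ to $2r-1$. A subscript indicates the pull-back from the corresponding factor. Put
$$\Omega_k:=\beta_{k-1}\wedge\alpha_k,\qquad 1\leq k\leq 2r-1.$$
The Iwasawa manifold is a principal $E$-bundle over $E\times E$ with a holomorphic connection of curvature $dz_1\wedge dz_2$. Each $\Omega_k$ is the pull-back of this curvature under a holomorphic map $M\to E\times E$. Let $\pi:X\to M$ be the fibre product of the $2r-1$ pulled-back bundles. Then $\dim_\C X=4r-1$, and $X$ carries holomorphic connection forms $\theta_k$ with $d\theta_k=\Omega_k$.

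Choose a K\"ahler metric $\omega_M$ and set
$$\omega:=\pi^\star\omega_M+i\sum_k\theta_k\wedge\bar\theta_k.$$
As a Hermitian holomorphic bundle, $T^{1,\,0}X$ is the orthogonal sum of $\pi^\star T^{1,\,0}M$ and of the flat trivial bundle spanned by the vertical fields $\xi_k$ dual to the $\theta_k$. The torsion of $\omega$ is therefore $\sum_k\Omega_k\otimes\xi_k$, which is holomorphic.

\subsection{The differential $d_r$}

Averaging over $E^{2r-1}$ shows that the invariant forms are a direct summand of the double complex of $X$. This summand is $\A(M)\otimes\Lambda(\theta_k,\bar\theta_k)$, where $\A(M)$ is the algebra of forms on $M$ and
\begin{equation}\label{eqn:model}\partial\theta_k=\Omega_k,\qquad\db\bar\theta_k=\bar\Omega_k,\qquad\db\theta_k=\partial\bar\theta_k=0.\end{equation}
By the $\partial\db$-lemma on $M$, the maps
$$\A(M)\hookleftarrow\ker\partial\longrightarrow\ker\partial/\operatorname{Im}\partial=H^\bullet(M,\,\C)$$
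are morphisms of algebras and of double complexes, the last one having zero differentials, and they are isomorphisms in $\db$-cohomology [DGMS75]. The forms $\Omega_k$ and $\bar\Omega_k$ lie in $\ker\partial$, so we can adjoin the $\theta_k,\bar\theta_k$ to all three algebras. Filtering by the degree in the $\bar\theta_k$, we see that the maps remain isomorphisms in $\db$-cohomology.

It is thus enough to prove that $d_r\neq 0$ for the double complex
$$\mathcal{M}:=H^\bullet(C,\,\C)^{\otimes 2r}\otimes\Lambda(\theta_k,\bar\theta_k),$$
with the differentials (\ref{eqn:model}). It has a basis of monomials. Each consists of a product of $\theta$'s and $\bar\theta$'s and of one basis element of $H^\bullet(C,\,\C)$ in each of the $2r$ slots.

\vspace{2ex}

\noindent{\bf Proof of Theorem \ref{The:sharp}.} For $0\leq j\leq r-1$, consider the monomial
$$u_j:=(\bar\theta_2\bar\theta_4\cdots\bar\theta_{2j})\,(\theta_{2j+1}\theta_{2j+3}\cdots\theta_{2r-1})\,(\beta_0\beta_1\cdots\beta_{2j-1})\,(\bar\alpha_{2j+1}\bar\alpha_{2j+2}\cdots\bar\alpha_{2r-2}),$$
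where empty products equal $1$.

In $\partial u_j$, the terms containing $\Omega_k$ with $k>2j+1$ vanish because $\beta_{k-1}\bar\alpha_{k-1}=0$. So $w_j:=\partial u_j$ is a single monomial, up to sign. It has $\beta$ in the slots $0,\dots,2j$ and $\bar\alpha$ in the slots $2j+2,\dots,2r-2$. In the slot $2j+1$, it has $v$ if $j<r-1$ and $\alpha$ if $j=r-1$.

In $\db u_j$, the terms containing $\bar\Omega_k$ with $k<2j$ vanish because $\bar\alpha_k\beta_k=0$. The relation $\beta\bar\beta=v$ identifies the remaining term, and we get
$$\db u_0=0,\qquad\db u_j=\pm w_{j-1}\quad(1\leq j\leq r-1).$$
Hence the $u_j$ and the $w_j$ span a double subcomplex $\mathcal{Z}$ of $\mathcal{M}$.

We claim that the other monomials also span a double subcomplex. A monomial $m'$ that occurs in $\partial m$ through $\Omega_k$ has $\alpha$ or $v$ in the slot $k$. A monomial $m'$ that occurs in $\db m$ through $\bar\Omega_k$ has $\bar\beta$ or $v$ in the slot $k-1$. In both cases, $m'$ and $k$ determine the monomial $m$.

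The $u_j$ contain none of $\alpha,\bar\beta,v$, so they occur in no differential. The monomial $w_j$ contains one of them only in the slot $2j+1$. So it occurs only in $\partial u_j$ and, when $j<r-1$, in $\db u_{j+1}$. This proves the claim, and $\mathcal{Z}$ is a direct summand of $\mathcal{M}$.

The $\db$-cohomology of $\mathcal{Z}$ is spanned by $u_0$, of bidegree $(r,\,2r-2)$, and by $w_{r-1}$, of bidegree $(2r,\,r-1)$. The total complex of $\mathcal{Z}$ is acyclic, so some differential must pair these two classes. For bidegree reasons, it is $d_r$. \hfill $\Box$

\section{Appendix: Non-K\"ahler manifolds satisfying the kernel condition}

We use two known results.

$(a)$\, Every finite group acts freely on some closed hyperbolic $3$-manifold that is a rational homology sphere [CL00]. Such an action preserves the orientation, by the Lefschetz formula, and can be taken to be isometric.

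$(b)$\, If $\Gamma_0$ is a cocompact lattice in $G=PSL_2(\C)$, then $H^1(\Gamma_0\backslash G,\,\mathcal{O})\simeq H^1(\Gamma_0,\,\C)$ (see [Akh97]).

\begin{Prop} There is a compact non-K\"ahler Chern-flat threefold on which every Hermitian metric satisfies (\ref{eqn:kernel}).
\end{Prop}

\noindent{\it Proof.} Let $F\simeq(\Z/2)^2$ be the Klein four-group in $PSU(2)\subset G$. By $(a)$, there are a torsion-free cocompact lattice $\Gamma\subset G$ and a surjection $\rho:\Gamma\to F$ whose kernel $\Gamma_0$ has $H^1(\Gamma_0,\,\C)=0$.

Let $\gamma\in\Gamma$ act on $G$ by $g\mapsto\gamma g\rho(\gamma)^{-1}$. This action covers the usual one on the hyperbolic space $G/PSU(2)$, so it is free, proper and cocompact. The quotient is $X=Y/F$, where $Y:=\Gamma_0\backslash G$. A left-invariant Hermitian metric that is also right-invariant under $PSU(2)$ descends to a Chern-flat metric on $X$.

The tangent bundle of $Y$ is trivial, so $(b)$ and Serre duality give $H^{p,\,q}(Y)=0$ for $q=1,2$. The group $F$ acts on $H^{1,\,0}(Y)$ and on $H^{2,\,0}(Y)$ by the sum of its three non-trivial characters. Hence, in total degrees $1,2,3$, the Dolbeault cohomology of $X$ is concentrated in bidegrees $(3,\,0)$ and $(0,\,3)$. In particular $h^{1,\,1}(X)=0$, so $X$ is not K\"ahler.

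Now let $\omega$ be any Hermitian metric on $X$ and let $u$ be a form of type $(3,\,0)$ or $(0,\,3)$. For bidegree reasons, $u$ is killed by $\omega\wedge\cdot$, by $\partial\omega\wedge\cdot$ and by their adjoints. Thus $\tau u=\tau^\star u=0$, which proves (\ref{eqn:kernel}). \hfill $\Box$

\vspace{3ex}

\noindent{\bf References.}

\vspace{1ex}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{0.8ex}

[Akh97]\, D. Akhiezer --- {\it Group Actions on the Dolbeault Cohomology of Homogeneous Manifolds} --- Math. Z. {\bf 226} (1997), 607--621.

[Boo58]\, W. Boothby --- {\it Hermitian Manifolds with Zero Curvature} --- Michigan Math. J. {\bf 5} (1958), 229--233.

[BR14]\, L. Bigalke, S. Rollenske --- {\it Erratum to: The Fr\"olicher Spectral Sequence Can Be Arbitrarily Non-Degenerate} --- Math. Ann. {\bf 358} (2014), 1119--1123.

[CL00]\, D. Cooper, D. D. Long --- {\it Free Actions of Finite Groups on Rational Homology 3-Spheres} --- Topology Appl. {\bf 101} (2000), 143--148.

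[CZ26]\, S. Chen, F. Zheng --- {\it Hermitian Connections with Parallel Torsion and the Fino--Vezzoni Conjecture} --- arXiv:2609.27809.

[DGMS75]\, P. Deligne, Ph. Griffiths, J. Morgan, D. Sullivan --- {\it Real Homotopy Theory of K\"ahler Manifolds} --- Invent. Math. {\bf 29} (1975), 245--274.

[GP04]\, E. Goldstein, S. Prokushkin --- {\it Geometric Model for Complex Non-K\"ahler Manifolds with $SU(3)$ Structure} --- Commun. Math. Phys. {\bf 251} (2004), 65--78.

[Kal93]\, J. Kalkman --- {\it BRST Model for Equivariant Cohomology and Representatives for the Equivariant Thom Class} --- Commun. Math. Phys. {\bf 153} (1993), 447--463.

[Kas15]\, H. Kasuya --- {\it The Fr\"olicher Spectral Sequence of Certain Solvmanifolds} --- J. Geom. Anal. {\bf 25} (2015), 317--328.

[KN63]\, S. Kobayashi, K. Nomizu --- {\it Foundations of Differential Geometry, Vol. I} --- Interscience, 1963.

[KS22]\, H. Kasuya, J. Stelzig --- {\it Fr\"olicher Spectral Sequence and Hodge Structures on the Cohomology of Complex Parallelisable Manifolds} --- Transformation Groups.

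[KS23]\, H. Kasuya, J. Stelzig --- {\it Complex Non-K\"ahler Manifolds That Are Cohomologically Close to, or Far from, Being K\"ahler} --- arXiv:2303.03641.

[Lot02]\, J. Lott --- {\it Collapsing and the Differential Form Laplacian: the Case of a Smooth Limit Space} --- Duke Math. J. {\bf 114} (2002), 267--306.

[LR26]\, W. Lin, Y. Ren --- {\it Torsion Algebras of Hermitian Manifolds and Rigidity} --- arXiv:2608.29916.

[LUV22]\, A. Latorre, L. Ugarte, R. Villacampa --- {\it Fr\"olicher Spectral Sequence of Compact Complex Manifolds with Special Hermitian Metrics} --- arXiv:2207.14669.

[Mos56]\, G. D. Mostow --- {\it Fully Reducible Subgroups of Algebraic Groups} --- Amer. J. Math. {\bf 78} (1956), 200--221.

[NZ23]\, L. Ni, F. Zheng --- {\it On Hermitian Manifolds Whose Chern Connection Is Ambrose--Singer} --- Trans. Amer. Math. Soc. {\bf 376} (2023).

[Pop16]\, D. Popovici --- {\it Degeneration at $E_2$ of Certain Spectral Sequences} --- Internat. J. Math. {\bf 27} (2016), no. 14.

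[Pop19]\, D. Popovici --- {\it Adiabatic Limit and the Fr\"olicher Spectral Sequence} --- Pacific J. Math. {\bf 300} (2019); arXiv:1709.04332.

[Sak76]\, Y. Sakane --- {\it On Compact Complex Parallelisable Solvmanifolds} --- Osaka J. Math. {\bf 13} (1976), 187--212.

[ST21]\, T. Sferruzza, N. Tardini --- {\it $p$-K\"ahler and Balanced Structures on Nilmanifolds with Nilpotent Complex Structures} --- arXiv:2112.12418.

[Tsu94]\, K. Tsukada --- {\it Holomorphic Forms and Holomorphic Vector Fields on Compact Generalized Hopf Manifolds} --- Compositio Math. {\bf 93} (1994), 1--22.

[YZ18]\, B. Yang, F. Zheng --- {\it On Curvature Tensors of Hermitian Manifolds} --- Comm. Anal. Geom. {\bf 26} (2018), 1195--1222.

}

\end{document}
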